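# Automorphisms of varieties of general type that are isotopic to the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simply connected complex surface with ample canonical class and an involution that acts trivially on integral cohomology. The involution is therefore homotopic, and topologically isotopic, to the identity. We deduce that in every dimension $n\ge3$ there is a projective manifold with ample canonical class and a holomorphic involution that is $C^\infty$-isotopic to the identity. Thus varieties of general type need not be rigidified in the sense of Catanese, and their Kuranishi spaces need not inject into Teichmüller space.

## 1. Introduction

An automorphism of a curve of genus at least two is determined by its action on cohomology. For surfaces this can fail. Mukai and Namikawa [MN] classified the exceptions among complex Enriques surfaces, and Dolgachev and Martin [DM] treated Enriques surfaces in all characteristics. The question behind this subject is whether topology can detect every automorphism. For a compact complex manifold $Z$ there are inclusions

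$$\operatorname{Aut}_*(Z)\subset\operatorname{Aut}_\sharp(Z)\subset\operatorname{Aut}_{\mathbb Z}(Z)\subset\operatorname{Aut}_{\mathbb Q}(Z).$$

These groups consist of the automorphisms that are, respectively, smoothly isotopic to the identity, homotopic to the identity, trivial on $H^*(Z,\mathbb Z)$, and trivial on $H^*(Z,\mathbb Q)$.

Catanese [Cat] calls $Z$ *rigidified* if $\operatorname{Aut}_*(Z)=1$. He asked whether all surfaces of general type are rigidified; see also [CL]. The question makes sense in every dimension. It governs whether Teichmüller space is locally the Kuranishi space [Cat, Theorem 45].

**Previous results.** For surfaces of general type:

- $\operatorname{Aut}_{\mathbb Q}=1$ if $q\ge3$ (Cai–Liu–Zhang [CLZ]).
- $\operatorname{Aut}_\sharp=1$ if $q=2$ (Liu [Liu]).
- $\operatorname{Aut}_{\mathbb Z}$ can be nontrivial (Cai [Cai], Catanese–Frapporti [CF]).

Catanese and Liu [CL] found rational surfaces with $\operatorname{Aut}_*$ finite and arbitrarily large. To my knowledge, no variety of general type, in any dimension, had been shown to have a nontrivial automorphism homotopic to the identity.

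**Theorem A.** *There is a simply connected smooth complex projective surface $S$ with $K_S$ ample, $K_S^2=2$ and $p_g=0$, having an involution $\sigma\neq\mathrm{id}$ that acts trivially on $H^*(S,\mathbb Z)$. The involution is topologically isotopic and smoothly pseudo-isotopic to the identity. In particular, $\operatorname{Aut}_\sharp(S)\ne1$.*

**Theorem B.** *For every closed connected smooth manifold $Y$ of positive dimension, $\sigma\times\mathrm{id}_Y$ is $C^\infty$-isotopic to the identity of $S\times Y$. Hence for every $n\ge3$ there is a projective $n$-fold $Z$ with ample canonical class that is not rigidified. For $n\ge4$ it can be chosen simply connected.*

**Corollary C.** *For these manifolds $Z$, the natural map from the Kuranishi space to the Teichmüller space is not injective on any neighbourhood of the origin.*

I do not decide whether $\sigma$ is *smoothly* isotopic to the identity on $S$ itself. So the smooth question remains open in dimension two. By Theorem A, either $S$ is a counterexample to it, or $\sigma$ is a holomorphic exotic diffeomorphism of order two.

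**Method and credit.** We glue the symmetric squares of two 2-isogenous elliptic curves along a curve of arithmetic genus two, and smooth the result equivariantly with respect to $-1$. Symmetric squares of elliptic curves appear as normalizations of stable Godeaux surfaces in Franciosi–Pardini–Rollenske [FPR]. Our gluing was suggested by their work, by Xiao's genus-two pencil [X], and by the symplectic fibre sums of Baykur–Korkmaz [BK]. The deformation theory follows the pattern of Friedman [Fr].

Simply connected surfaces with $p_g=0$ and $K^2=2$ were first constructed by Lee and Park [LP]. The recent preprint [CY, Proposition 9.3] realizes holomorphically the numerical type of the Baykur–Korkmaz genus-two fibration with these invariants. The surfaces there may well carry a similar involution; I have not compared the families, and our construction is independent of theirs. The new assertions are those about homotopy, isotopy and Teichmüller space.

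We use three theorems from topology. A *pseudo-isotopy* of a compact smooth manifold $V$ is a diffeomorphism of $V\times[0,1]$ that is the identity near $V\times0\,\cup\,\partial V\times[0,1]$. Its restriction to $V\times1$ is said to be pseudo-isotopic to the identity.

- **(T1)** (Kreck [K].) An orientation-preserving diffeomorphism of a closed simply connected 4-manifold that acts trivially on $H_2(-,\mathbb Z)$ is smoothly pseudo-isotopic to the identity.
- **(T2)** (Perron [P], Quinn [Q]; see also [GGHKP].) Such a diffeomorphism is topologically isotopic to the identity.
- **(T3)** (Cerf [Ce].) If $V$ is compact and simply connected, possibly with boundary, and $\dim V\ge5$, then the space of pseudo-isotopies of $V$ is connected.

## 2. A singular surface

Fix $\tau$ in the upper half plane and put

$$\Lambda=\mathbb Z+\mathbb Z\tau,\qquad \Lambda'=\tfrac12\mathbb Z+\mathbb Z\tau,\qquad E=\mathbb C/\Lambda,\qquad E'=\mathbb C/\Lambda'.$$

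Let $x$ and $y$ be the flat coordinates on $E$ and $E'$. Let $e=1/2\in E$ and $e'=\tau/2\in E'$. Then $E'=E/\langle e\rangle$, and $x\mapsto x/2$ identifies $E$ with $E'/\langle e'\rangle$. Let $D=E\cup E'$ be the nodal curve obtained by identifying the two origins, and call its node $p$.

The surfaces $X=\operatorname{Sym}^2E$ and $X'=\operatorname{Sym}^2E'$ are $\mathbb P^1$-bundles via

$$a:X\to E,\quad \{u,v\}\mapsto u+v+e,\qquad\qquad a':X'\to E',\quad\{u,v\}\mapsto u+v+e'.$$

Map $D$ to both surfaces as follows.

| | $x\in E$ | $y\in E'$ |
|---|---|---|
| in $X$ | $\{0,\;x+e\}$ | $\{y,\;y+e\}$ |
| in $X'$ | $\{x/2,\;x/2+e'\}$ | $\{0,\;y+e'\}$ |

In each surface one component of $D$ becomes a section and the other a smooth bisection, and they meet only at the image of $p$. The maps

$$(x,y)\mapsto\{y,\;x+y+e\},\qquad (x,y)\mapsto\{x/2,\;x/2+y+e'\}$$

give local coordinates at $p$ on $X$ and $X'$. In both, $E=\{y=0\}$ and $E'=\{x=0\}$, so $D$ is embedded in both surfaces. In these coordinates

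$$a=x+2y,\qquad a'=x+y. \tag{1}$$

Setting $y=0$ or $x=0$ in (1) also gives the global restrictions of $a,a'$ to $E$ or $E'$.

On either surface, let $A$ be the section in $D$, let $B$ be the bisection, and let $F$ be a fibre. Then $A^2=A\cdot F=A\cdot B=1$ and $B\cdot F=2$. It follows that $B\equiv2A-F$ and, by adjunction, $K\equiv-2A+F$. Hence

$$K+D\equiv A,\qquad D\cdot A=2,\qquad D\cdot B=1. \tag{2}$$

The class $A$ is ample, since its pullback to the Cartesian square of the elliptic curve is the sum of the two fibre classes.

Let $X_0=X\cup_DX'$ be the scheme obtained by gluing, so that

$$0\to\mathcal O_{X_0}\to\mathcal O_X\oplus\mathcal O_{X'}\to\mathcal O_D\to0 \tag{3}$$

is exact. Near a point of $D$, the surface $X_0$ is a hypersurface $uv=0$ in $\mathbb C^3$, with $X=\{u=0\}$ and $X'=\{v=0\}$. Away from $p$ there are coordinates $(u,v,w)$. At $p$ there are coordinates $(x,y,z)$ with

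$$u=z,\qquad v=z-xy .$$

So $X_0$ is a reduced local complete intersection. Its dualizing sheaf $\omega$ is invertible, and restricts to $\omega_X(D)$ and $\omega_{X'}(D)$. By (2), $\omega$ is ample and $\omega^2=2$.

**Lemma 1.** *The surface $X_0$ is simply connected, and $H^1(\mathcal O_{X_0})=H^2(\mathcal O_{X_0})=0$.*

*Proof.* Identify $\pi_1(X)=\Lambda$ and $\pi_1(X')=\Lambda'$ by means of $a$ and $a'$. By van Kampen's theorem and (1), $\pi_1(X_0)$ is generated by these groups, with relations

$$\lambda_X=\lambda_{X'}\quad(\lambda\in\Lambda),\qquad (2\mu)_X=\mu_{X'}\quad(\mu\in\Lambda').$$

Taking $\mu=\lambda$ gives $\lambda_X=(2\lambda)_X$, so $\lambda_X$ is trivial. Then every $\mu_{X'}$ is trivial as well.

By (1), the map $H^1(\mathcal O_X)\oplus H^1(\mathcal O_{X'})\to H^1(\mathcal O_D)$ has matrix $\left(\begin{smallmatrix}1&1\\2&1\end{smallmatrix}\right)$, up to signs of columns. It is therefore an isomorphism. Since $p_g(X)=p_g(X')=0$, the vanishing follows from (3). ∎

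Multiplication by $-1$ induces compatible involutions of $X$, $X'$ and $D$, hence an involution $\sigma$ of $X_0$. At $p$ it acts by $(x,y,z)\mapsto(-x,-y,z)$.

On $X$ the fixed locus consists of the fibre $F=\{\{u,-u\}\}$ and the six isolated points $\{u,v\}$ with $u\ne v\in E[2]$. The same holds on $X'$, with a fibre $F'$.

On $D$ the fixed points are $p$ and the set $Q$ of the six nonzero 2-torsion points of $E$ and $E'$. From the table:

- $p$ lies on neither $F$ nor $F'$.
- A point $x\in Q\cap E$ lies on $F$ exactly when $x=e$, and on $F'$ exactly when $x\ne e$.
- A point $y\in Q\cap E'$ lies on $F$ exactly when $y\ne e'$, and on $F'$ exactly when $y=e'$.

So **each point of $Q$ lies on exactly one of $F$ and $F'$**. Moreover, each of $X$ and $X'$ has exactly two isolated fixed points outside $D$.

Put $L=\mathcal O_X(D)|_D\otimes\mathcal O_{X'}(D)|_D$, with its natural $\sigma$-action. By (2), it has degree $3$ on each component of $D$.

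**Lemma 2.** *There is a $\sigma$-invariant section $s\in H^0(D,L)$ with simple zeros at $Q$ and no other zeros.*

*Proof.* Let $q\in Q$. The involution acts by $-1$ on $T_qD$. It acts on the normal line of $D$ by $+1$ in the surface whose fixed curve contains $q$, and by $-1$ in the other surface. So it acts by $-1$ on $L_q$. It acts by $+1$ on $L_p$, because the local equation $xy$ of $D$ is invariant.

By the holomorphic Lefschetz formula, the trace of $\sigma$ on the three-dimensional space $H^0(E,L|_E)$ is $(1-3)/2=-1$. So there is a nonzero invariant section. It vanishes at the three points of $Q\cap E$, and by degree these zeros are simple and there are no others. The same holds on $E'$. Rescale the two sections so that they agree at $p$. ∎

## 3. Vanishing of the obstructions

Let $\Omega$ be the sheaf of Kähler differentials of $X_0$. Let $\mathcal T$ be the kernel of $\Omega\to\Omega_X\oplus\Omega_{X'}$, and put $\overline\Omega=\Omega/\mathcal T$.

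**Lemma 3.** *There is a natural isomorphism $L^{-1}\cong\mathcal T$, given locally by $u\otimes v\mapsto v\,du$.*

*Proof.* The ideals $(u)$ and $(v)$ are $\mathcal O_{X'}(-D)$ and $\mathcal O_X(-D)$, so their tensor product is $L^{-1}$. The formula is bilinear because $uv=0$, and it defines a map to $\mathcal T$. At normal crossing points this map is an isomorphism, by direct inspection.

At $p$, use the coordinates $u,x,y$. A form that restricts to zero on $X$ can be written
$$\theta=g\,du+u(b\,dx+c\,dy).$$
It restricts to zero on $X'=\{u=xy\}$ exactly when $g\equiv-xb\equiv-yc \pmod v$. In that case there is a function $k$ with $g\equiv-uk$, $b\equiv yk$ and $c\equiv xk$ modulo $v$. So, modulo multiples of $v\,du$,
$$\theta=-ku\,(du-d(xy))=-ku\,dv=kv\,du .$$
Thus the map is surjective. It is injective because it is generically injective and $L^{-1}$ is a line bundle on a reduced curve. ∎

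**Lemma 4.** *We have $H^0(\overline\Omega\otimes\omega)=0$ and $H^0(\Omega\otimes\omega)=0$.*

*Proof.* A section of $\overline\Omega\otimes\omega$ gives a pair
$$\theta\in H^0(\Omega_X\otimes\omega_X(D)),\qquad\theta'\in H^0(\Omega_{X'}\otimes\omega_{X'}(D))$$
with the same image in $\Omega_D\otimes\omega$. We must show that both vanish.

The line bundle $\Omega_{X/E}\otimes\omega_X(D)$ has degree $-1$ on the fibres of $a$. Hence $\theta=da\otimes\eta$ with $\eta\in H^0(\omega_X(D))$, where $da$ is the pullback of the invariant form on $E$. Near $p$ write
$$\eta=h(x,y)\,\frac{dx\wedge dy}{xy}.$$

The residues of $\eta$ along $E$ and $E'$ have at worst a simple pole at the origin, so they are holomorphic. Write them as $c_1\,dx$ and $-c_2\,dy$. Then $h\equiv c_1x+c_2y\pmod{xy}$.

Now restrict $\eta/da$ to a general fibre of $a$. By (1), this form has residue $c_1$ at the one point of $E$, and residue $-c_2/2$ at each of the two points of $E'$. The residue theorem gives $c_1=c_2$.

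In the same way, $\theta'=da'\otimes\eta'$ with constants $c_1',c_2'$. A general fibre of $a'$ meets $E$ twice and $E'$ once, so $c_2'=2c_1'$.

The two forms $dx\wedge dy/(xy)$ are, up to sign, restrictions of a single local generator of $\omega$. So the compatibility of $\theta$ and $\theta'$ says that
$$c_1(x+y)(dx+2\,dy)=\pm\, c_1'(x+2y)(dx+dy)$$
in
$$\Omega_{D,p}=(\mathcal O_D\,dx\oplus\mathcal O_D\,dy)/(x\,dy+y\,dx).$$
In this module,
$$(x+y)(dx+2\,dy)=x\,dx+2y\,dy+x\,dy,$$
$$(x+2y)(dx+dy)=x\,dx+2y\,dy-x\,dy .$$
The elements $x\,dx$, $y\,dy$, $x\,dy$ are linearly independent over $\mathbb C$, since $x\,dy+y\,dx$ is the only relation of degree two. Thus $c_1=c_1'=0$.

So $\eta$ and $\eta'$ have no residues. They vanish because $p_g(X)=p_g(X')=0$. This proves the first assertion.

Finally, $\mathcal T\otimes\omega$ has degree $-3+1=-2$ on each component of $D$, so it has no sections. The second assertion follows. ∎

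**Proposition 5.** *We have $\operatorname{Ext}^2(\Omega,\mathcal O_{X_0})=0$. There is a $\sigma$-equivariant surjection*
$$\operatorname{Ext}^1(\Omega,\mathcal O_{X_0})\to H^0(D,L)$$
*that sends a first-order deformation with local equation $uv=tG$ to the section represented by $G|_D$.*

*Proof.* By Serre duality and Lemma 4, both $\operatorname{Ext}^2(\Omega,\mathcal O)$ and $\operatorname{Ext}^2(\overline\Omega,\mathcal O)$ vanish. Hence $\operatorname{Ext}^1(\Omega,\mathcal O)\to\operatorname{Ext}^1(\mathcal T,\mathcal O)$ is surjective.

The ideal of $D$ is $I_D=(u)\oplus(v)$. Therefore $\mathcal Hom(I_D,\mathcal O)=\mathcal O_X\oplus\mathcal O_{X'}$, and (3) gives $\mathcal Ext^1(\mathcal O_D,\mathcal O)=\mathcal O_D$. Also $\mathcal Hom(\mathcal O_D,\mathcal O)=0$. Lemma 3 now gives $\operatorname{Ext}^1(\mathcal T,\mathcal O)=H^0(D,L)$.

The deformation $uv=tG$ defines the extension of $\Omega$ by $\mathcal O\,dt$ with relation $u\,dv+v\,du=G\,dt$. In this extension, $u\cdot v\,du=0$ and $v\cdot v\,du=vG\,dt$. So its pullback to $\mathcal T$ has class $G|_D$, for a suitable global choice of sign. ∎

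## 4. The equivariant smoothing

Embed $X_0$ in a projective space $\mathbb P$ by a power of $\omega$ so large that $\mathcal O_{X_0}(1)$ has no higher cohomology. The involution extends linearly to $\mathbb P$. The Euler sequence and Lemma 1 give $H^1(T_{\mathbb P}|_{X_0})=0$.

Let $N$ be the normal bundle. The conormal sequence gives an exact sequence
$$H^0(N)\to\operatorname{Ext}^1(\Omega,\mathcal O)\to H^1(T_{\mathbb P}|_{X_0})\to H^1(N)\to\operatorname{Ext}^2(\Omega,\mathcal O).$$
By Proposition 5, $H^1(N)=0$ and $H^0(N)$ surjects onto $H^0(D,L)$.

So the Hilbert scheme is smooth at $[X_0]$. Its $\sigma$-fixed locus is then also smooth there, with tangent space $H^0(N)^\sigma$. Lift the section $s$ of Lemma 2 to $H^0(N)^\sigma$ by averaging, and choose a holomorphic disc $\Delta$ in the fixed locus tangent to this lift. We obtain a flat projective family
$$t:\mathcal X\to\Delta$$
with central fibre $X_0$, on which $\sigma$ acts fibrewise.

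Near a point of $D$, the space $\mathcal X$ is a hypersurface $uv=tG$ in $\mathbb C^3\times\Delta$, where $G|_D$ represents $s$. At a fixed point of $\sigma$, averaging lets us take the coordinates and the equation to be eigenfunctions of $\sigma$. There are three local models.

1. **At a point of $D\setminus(Q\cup\{p\})$.** Here $G$ is a unit. Replacing $u$ by $u/G$, we find that $\mathcal X$ is smooth with coordinates $u,v,w$, and $t=uv$.

2. **At a point of $Q$.** Since $s$ has a simple zero, we can take $G$ as the coordinate $w$. So $\mathcal X=\{uv=tw\}$. The involution changes the sign of $w$ and of exactly one of $u,v$.

3. **At $p$.** Here $G$ is an invariant unit. Dividing $x$ and $z$ by $\sqrt G$, we find that $\mathcal X$ is smooth with coordinates $x,y,z$, and $t=z(z-xy)$. The involution is still $(x,y,z)\mapsto(-x,-y,z)$.

In each model the fibres over $t\ne0$ are smooth. Shrink $\Delta$, and let $S$ be a fibre over a small $t\ne0$. It is smooth. By semicontinuity it is connected and has $p_g=q=0$. Its canonical class is ample, with $K_S^2=2$. Noether's formula gives
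$$e(S)=10,\qquad b_2(S)=8 .$$

**Lemma 6.** *The fixed locus of $\sigma$ on $S$ consists of two disjoint smooth rational curves of self-intersection $-3$ and six isolated points.*

*Proof.* We describe the fixed locus in $\mathcal X$ near $X_0$.

Near smooth points of $X_0$ it is smooth over $\Delta$. In model 2 it is $\{v=w=0\}$ or $\{u=w=0\}$, which is again smooth over $\Delta$. Its central fibre there is the germ of $F$ or $F'$. Hence the disjoint curves $F$ and $F'$ deform to disjoint smooth rational curves in $S$. By (2) they have canonical degree $1$, so their self-intersection is $-3$.

The four isolated fixed points outside $D$ give four points of $S$. In model 3 the fixed locus is $\{x=y=0,\ z^2=t\}$, which gives two more. By properness there are no others for small $t$. ∎

## 5. Simple connectivity

**Proposition 7.** *The surface $S$ is simply connected.*

*Proof.* Let $\mathcal Y$ be the pullback of $\mathcal X$ to the universal cover of $\Delta\setminus0$, and let $k:\mathcal Y\to\mathcal X$ be the natural map. Then $\mathcal Y$ is homotopy equivalent to $S$. For an open set $W\subset\mathcal X$, write $W^*=W\setminus X_0$ and $W^\infty=k^{-1}(W)$.

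*Step 1: local fundamental groups.* Each point $q\in X_0$ has arbitrarily small standard neighbourhoods $W$, given by polydiscs in the coordinates above. For these, $W^*$ is connected and $t_*:\pi_1(W^*)\to\mathbb Z$ is surjective. So $W^\infty$ is connected, with fundamental group $\ker t_*$. We compute this group in each case.

If $q\notin D$, then $W^\infty$ is simply connected.

In model 1, $W^*$ is the product of two punctured discs and a disc. So $\pi_1(W^\infty)=\mathbb Z$.

In model 2, the maps $(u,v,w)\mapsto(ru,rv,r^2w)$, for $0\le r\le1$, retract $W^*$ onto a punctured $t$-disc. So $W^\infty$ is simply connected.

In model 3, weighted homogeneity shows that $W^*$ is homotopy equivalent to
$$U=\mathbb C^3\setminus\{z(z-xy)=0\}.$$
The Zariski open subset $\{y\neq0\}$ of $U$ is $(\mathbb C^*)^3$, with coordinates $y$, $u=z$, $v=z-xy$. Its fundamental group surjects onto $\pi_1(U)$. The loop in $y$ with $u=v$ constant bounds a disc in $U$, on which $x=0$ and $z$ is constant. So $\pi_1(U)$ is generated by the loops in $u$ and $v$, and these lie near a point $(0,y_0,0)\in D$ with $y_0\ne0$. Therefore $\pi_1(W^\infty)$ is the image of the corresponding group at a nearby point of model 1.

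*Step 2: the local groups die in $\mathcal Y$.* Let $P\to\mathcal Y$ be the universal cover. Call $q\in X_0$ *good* if $P$ is trivial over $W^\infty$ for some neighbourhood $W$ of $q$. This is an open condition, and by Step 1 all points outside $D$ and all points of $Q$ are good.

On $D\setminus(Q\cup\{p\})$ goodness is locally constant. Indeed, an inclusion of standard neighbourhoods of two such points induces an isomorphism of the groups $\pi_1(W^\infty)$. Each of the two connected components of this set contains good points, namely those near $Q$. So all its points are good. By Step 1, $p$ is then good too.

*Step 3: descent to $X_0$.* Push the sheaf of sections of $P$ forward by $k$, and restrict it to $X_0$. Every point is good and has arbitrarily small neighbourhoods $W$ with $W^\infty$ connected. So the resulting sheaf of sets is locally constant, with nonempty stalks. By Lemma 1 it has a global section.

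Since $X_0$ is compact, this section extends to a neighbourhood of $X_0$ in $\mathcal X$. By properness, that neighbourhood contains $t^{-1}(\Delta')$ for a smaller disc $\Delta'$. Thus $P$ has a section over $k^{-1}t^{-1}(\Delta')$, whose inclusion in $\mathcal Y$ is a homotopy equivalence. Hence $\pi_1(S)=1$. ∎

**Proof of Theorem A.** By Lemma 6, $\sigma\ne\mathrm{id}$, and its fixed locus has Euler characteristic $2+2+6=10$. The Lefschetz formula gives
$$2+\operatorname{tr}\bigl(\sigma^*\mid H^2(S,\mathbb Q)\bigr)=10 .$$
The trace therefore equals $b_2(S)=8$, so the involution $\sigma^*$ is the identity on $H^2(S,\mathbb Q)$. By Proposition 7, the integral cohomology of $S$ is torsion free and lies in even degrees. So $\sigma$ acts trivially on it. Now apply (T1) and (T2). ∎

## 6. Smooth isotopies in higher dimension

When $Y$ is simply connected, Theorem B follows directly from (T1) and (T3). To reach dimension three we need $Y$ to be a curve. The following lemma is a case of the product formula for pseudo-isotopies (compare Hatcher [H]), and we give a direct proof.

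**Lemma 8.** *Let $M$ be a closed simply connected 4-manifold, and let $f$ be a diffeomorphism of $M$ pseudo-isotopic to the identity. Let $Y$ be a closed connected manifold of positive dimension. Then $f\times\mathrm{id}_Y$ is smoothly isotopic to the identity.*

*Proof.* We build a pseudo-isotopy of $M\times Y$ that preserves levels outside $M\times(\text{a ball})$, and then apply Cerf's theorem there.

Choose closed balls $B_0,B_1,B_2\subset Y$, each contained in the interior of the next. Choose a Morse function $h:Y\to(0,1)$ whose critical points all lie in the interior of $B_0$. Let $\rho:Y\to[0,1]$ be smooth, equal to $1$ near the critical points and to $0$ outside $B_0$.

On $Y\times\mathbb R$, with real coordinate $\ell$, consider the complete vector field
$$\xi=\rho\,\partial_\ell-(1-\rho)\frac{\nabla h}{|\nabla h|^2}.$$
It satisfies $\xi(\ell-h)=1$, and it preserves $\ell$ outside $B_0\times\mathbb R$. Let $\Phi(n,r)$ be the image of $(n,h(n))$ under the time-$r$ flow. Then $\Phi$ is a diffeomorphism of $Y\times\mathbb R$, and $(\ell-h)\circ\Phi=r$.

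Choose $\varepsilon>0$ with $\varepsilon<h<1-\varepsilon$. Take it so small that a flow line of duration at most $2\varepsilon$, starting over $Y\setminus\operatorname{int}B_1$, never meets $B_0\times\mathbb R$.

After rescaling, the given pseudo-isotopy yields a diffeomorphism $H$ of $M\times\mathbb R$ that is the identity for $r\le-\varepsilon$ and is $f\times\mathrm{id}$ for $r\ge\varepsilon$. Define a diffeomorphism of $M\times Y\times\mathbb R$ by
$$\Psi=(\mathrm{id}_M\times\Phi)\circ(H\times\mathrm{id}_Y)\circ(\mathrm{id}_M\times\Phi)^{-1},$$
where $H$ acts on the factors $M$ and $\mathbb R$.

The map $\Psi$ is the identity near $\ell=0$ and is $f\times\mathrm{id}$ near $\ell=1$. It moves the $(Y\times\mathbb R)$-coordinate only along the flow of $\xi$, for time at most $2\varepsilon$. Hence it preserves $\ell$ on $M\times(Y\setminus\operatorname{int}B_1)\times\mathbb R$.

So $\Psi$ restricts to an isotopy of embeddings of $M\times(Y\setminus\operatorname{int}B_1)$ in $M\times Y$. Extend this to an ambient isotopy $g_\ell$, $0\le\ell\le1$, equal to the identity for $\ell$ near $0$. Let $\widehat g$ be the associated level-preserving diffeomorphism of $M\times Y\times[0,1]$.

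Then $\widehat g^{-1}\Psi$ is the identity outside $M\times B_1\times[0,1]$. It is therefore a pseudo-isotopy of the simply connected manifold $M\times B_2$, whose dimension is at least five. By (T3), its end $g_1^{-1}\circ(f\times\mathrm{id}_Y)$ is isotopic to the identity. Since $g_1$ is isotopic to the identity, so is $f\times\mathrm{id}_Y$. ∎

**Proof of Theorem B.** The first assertion follows from Theorem A and Lemma 8. For the second, take $Z=S\times Y$, where $Y\subset\mathbb P^{n-1}$ is a smooth hypersurface of degree at least $n+1$. Then $K_Z$ is ample. For $n\ge4$, the Lefschetz hyperplane theorem shows that $Y$, and hence $Z$, is simply connected. ∎

**Proof of Corollary C.** We first show that $\sigma$ acts nontrivially on the Kuranishi space of $S$.

By semicontinuity, $H^1(N_{S/\mathbb P})=0$ and $H^2(\mathcal O_S(1))=0$. The Euler and normal bundle sequences then give $H^2(T_S)=0$. So the Kuranishi space $\mathcal B$ of $S$ is smooth, of dimension $10\chi(\mathcal O_S)-2K_S^2=6$.

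Apply the holomorphic Lefschetz formula to $T_S$. An isolated fixed point contributes $-1/2$, and a smooth rational fixed curve $R$ contributes $(2-R^2)/2$. By Lemma 6,
$$-\operatorname{tr}\bigl(\sigma\mid H^1(T_S)\bigr)=6\cdot\left(-\tfrac12\right)+2\cdot\tfrac52=2 .$$
Since $H^0(T_S)=0$, the Kuranishi family $\{S_b\}_{b\in\mathcal B}$ is universal, and $\sigma$ acts on it. In suitable coordinates, the action on $\mathcal B$ is $\operatorname{diag}(1,1,-1,-1,-1,-1)$.

Trivialize the family smoothly. The isomorphisms $S_b\to S_{\sigma b}$ become diffeomorphisms of $S$ that depend smoothly on $b$ and equal $\sigma$ at $b=0$. By Theorem B, their products with $\mathrm{id}_Y$ are isotopic to the identity. Thus $S_b\times Y$ and $S_{\sigma b}\times Y$ define the same point of Teichmüller space.

The family $\{S_b\times Y\}$ has injective Kodaira–Spencer map, so $\mathcal B$ embeds in the Kuranishi space of $Z$. There are points $b$ arbitrarily close to the origin with $b\ne\sigma b$, which proves the corollary. ∎
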